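\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\def\a{\mathfrak{a}}
\def\b{\mathfrak{b}}
\def\c{\mathfrak{c}}
\def\e{\mathfrak{e}}
\def\f{\mathfrak{f}}
\def\g{\mathfrak{g}}
\def\j{\mathfrak{j}}
\def\k{\mathfrak{k}}
\def\l{\mathfrak{l}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\s{\mathfrak{s}}
\def\sl{\mathfrak{sl}}
\def\so{\mathfrak{so}}
\def\sp{\mathfrak{sp}}
\def\gl{\mathfrak{gl}}
\def\F{\mathfrak{F}}
\def\Ch{\mathcal{C}}
\def\A{\mathcal{A}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

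\begin{document}

\title[Borel subalgebras and the commutator subalgebra]{Borel subalgebras and the commutator subalgebra of a locally reductive Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper completes the classification of the Borel (maximal locally solvable) subalgebras of root-reductive Lie algebras. Every Borel subalgebra of a root-reductive Lie algebra $\g$ meets $[\g,\g]$ in a Borel subalgebra, and this gives a bijection between the Borel subalgebras of $\g$ and those of $[\g,\g]$. The Borel subalgebras of $\g$ are thereby parametrized by families of maximal closed (isotropic) generalized flags, up to twins. This answers a question of Dan-Cohen, who conjectured the opposite. The result holds for every locally finite Lie algebra whose commutator subalgebra is a direct sum of finite-dimensional simple Lie algebras and copies of $\sl_\infty$, $\so_\infty$, and $\sp_\infty$.

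No further simple locally semisimple Lie algebra can be added to this list. Each of the others is the commutator subalgebra of a locally reductive Lie algebra for which the bijection fails. In any such example the commutator subalgebra has infinite codimension.
\end{abstract}

\maketitle

\section{Introduction}

A Borel subalgebra of a finite-dimensional reductive Lie algebra $\g$ is the sum of the center and a Borel subalgebra of $[\g,\g]$. For direct limits of reductive Lie algebras, where a Borel subalgebra is by definition a \emph{maximal locally solvable} subalgebra, there is no such easy reduction. The center of $\g$ may vanish while $\g/[\g,\g]$ is infinite dimensional. For instance, a maximal toral subalgebra of a root-reductive Lie algebra $\g$ may have zero intersection with $[\g,\g]$ \cite{DPS}. This paper studies when Borel subalgebras of $\g$ restrict to Borel subalgebras of $[\g,\g]$.

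Dimitrov and Penkov \cite{DP2} classified the Borel subalgebras of $\gl_\infty$, and Dan-Cohen \cite{D} those of $\sl_\infty$, $\so_\infty$, and $\sp_\infty$, in terms of maximal closed generalized flags. For a general root-reductive Lie algebra $\g$, two partial results are proved in \cite{D}. The first, \cite[Theorem 3.1]{D}, realizes each Borel subalgebra as a stabilizer of generalized flags from a larger class, not all of whose stabilizers are Borel subalgebras. The second, \cite[Theorem 4.18]{D}, classifies those Borel subalgebras which meet $[\g,\g]$ in a Borel subalgebra. Whether there are any others is left open in \cite[Section 4.6]{D}, where it is conjectured that there are. Subsequently Dan-Cohen and Penkov \cite{DCP} described the Borel and parabolic subalgebras of splittable subalgebras of $\gl_\infty$, a class in which all operators have finite rank. Hennig \cite{H} showed that Borel subalgebras of very general locally finite Lie algebras are stabilizers of maximal generalized flags, but those flags need not be closed.

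The main result, Theorem \ref{main}, shows that there are no others. The Borel subalgebras of $\g$ are exactly the normalizers of the Borel subalgebras of $[\g,\g]$, and they are exactly the simultaneous stabilizers of maximal closed (isotropic) generalized flags in the standard representations. The theorem uses only the local finiteness of $\g$ and the isomorphism class of $[\g,\g]$. It rests on Theorem \ref{flags}, a version of Lie's theorem for closed subspaces. As in \cite{D}, we begin with a maximal chain of closed stable subspaces. The additional point is that a locally solvable subalgebra acts commutatively on each gap of the chain, and that eigenspaces of its elements are closed.

It is natural to ask next whether the same correspondence holds for all locally reductive Lie algebras. Theorem \ref{finitecodim} shows that it does whenever $[\g,\g]$ has finite codimension; in fact, Borel subalgebras of any locally finite Lie algebra restrict to Borel subalgebras of any ideal of finite codimension. In general it does not. Theorem \ref{counter} produces a counterexample for \emph{every} simple locally semisimple commutator subalgebra which is not root-reductive. The outcome, Theorem \ref{dichotomy}, is that a countable direct sum of simple locally semisimple Lie algebras is root-reductive if and only if the correspondence holds for all locally reductive Lie algebras having it as commutator subalgebra.

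Sections \ref{stable} and \ref{borels} contain the positive results. The counterexamples are constructed in Section \ref{locred}.

\section{Preliminaries}

\subsection{Notation and conventions}

The ground field is $\C$. A Lie algebra is \emph{locally finite} if each finite subset generates a finite-dimensional subalgebra, and \emph{locally solvable} if each finite subset generates a finite-dimensional solvable subalgebra. By Zorn's lemma, every locally solvable subalgebra lies in a Borel subalgebra. We often use that a locally finite Lie algebra is locally solvable as soon as it has a locally solvable ideal with solvable quotient. The normalizer of $\k$ in $\g$ is written $\n_\g(\k)$.

Let $V$ and $V_*$ be vector spaces with a nondegenerate pairing. The \emph{closure} of a subspace $F\subset V$ is $\overline F:=F^{\perp\perp}$, and $F$ is \emph{closed} if $F=\overline F$. Finite-dimensional subspaces are closed, as are intersections of closed subspaces. If an operator on $V$ has an adjoint on $V_*$, then its kernel is closed, and it preserves the closure of any subspace which it preserves.

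When $V$ and $V_*$ have countably infinite dimension, $\sl_\infty$ denotes the traceless part of the algebra $V\otimes V_*$ of finite rank operators on $V$. When moreover $V_*=V$ and the pairing is symmetric or antisymmetric, one has the subalgebras $\so_\infty=\bigwedge^2V$ and $\sp_\infty=\Sym^2V$, respectively.

\subsection{Root-reductive and locally reductive Lie algebras}

A Lie algebra is \emph{locally reductive} if it is the union of a chain $\g_1\subset\g_2\subset\cdots$ of finite-dimensional reductive subalgebras such that each $\g_{i+1}$ is a semisimple $\g_i$-module. It is \emph{locally semisimple} if the $\g_i$ can be taken semisimple. It is \emph{root-reductive} if the $\g_i$ can be taken with nested Cartan subalgebras so that each root space of $\g_i$ is a root space of $\g_{i+1}$.

\begin{defn}
A Lie algebra $\g$ is \emph{admissible} if it is locally finite and $[\g,\g]=\bigoplus_m\s_m$, where each $\s_m$ is a finite-dimensional simple Lie algebra or is isomorphic to $\sl_\infty$, $\so_\infty$, or $\sp_\infty$.
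\end{defn}

No restriction is placed on the dimension of $\g$. We need two known structure theorems.

\begin{thm}\cite{DP1}\label{structure}
Every root-reductive Lie algebra is admissible.
\end{thm}

\begin{thm}\cite{B}\label{baranov}
A simple Lie algebra of countably infinite dimension which has a faithful representation by operators of finite rank is isomorphic to $\sl_\infty$, $\so_\infty$, or $\sp_\infty$.
\end{thm}

\subsection{Standard representations}

Let $\g$ be admissible. Each $\s_m$ is an ideal of $\g$, being a perfect ideal of an ideal. For root-reductive $\g$ the following extension of the natural modules comes from \cite[Proposition 4.2]{DPS}; see also the description of derivations in \cite{N}. We include a proof in the generality needed here.

\begin{lemma}\label{standard}
Suppose $\s_m$ is infinite dimensional, with defining pair $V,V_*$. Let $[\g,\g]$ act on $V$ and $V_*$ through its projection to $\s_m$. These actions extend to actions of $\g$ which leave the pairing invariant, and which coincide if $\s_m$ is $\so_\infty$ or $\sp_\infty$. For each finite-dimensional subalgebra $\f\subset\g$, every finite subset of $V$ lies in a finite-dimensional $\f$-submodule.
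\end{lemma}

\begin{proof}
Exhaust $V$ and $V_*$ by nested, nondegenerately paired subspaces $V_n$ and $(V_n)_*$ of finite dimension at least $3$, equal to each other in the orthogonal and symplectic cases. Let $\k_n:=\s_m\cap(V_n\otimes(V_n)_*)$. This is a semisimple Lie algebra, and $V_n=\k_nV$ and $(V_n)_*=\k_nV_*$ are irreducible $\k_n$-modules.

Fix $X\in\g$. By Whitehead's lemma there is $x_n\in\s_m$ with $[x_n,y]=[X,y]$ for all $y\in\k_n$. The difference $x_{n+1}-x_n$ commutes with $\k_n$. Hence it acts on $V_n$ by a scalar $\lambda_n$ and on $(V_n)_*$ by $-\lambda_n$, and $\lambda_n=0$ in the orthogonal and symplectic cases. Define an operator $\hat X$ as $x_n-\sum_{i<n}\lambda_i$ on $V_n$ and as $x_n+\sum_{i<n}\lambda_i$ on $(V_n)_*$. These formulas are compatible as $n$ varies, the pairing is $\hat X$-invariant, and
\begin{equation}\label{lift}
[\hat X,y]=[X,y]\qquad\text{for all }y\in\s_m.
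\end{equation}
Make this choice for $X$ in a basis of a complement of $[\g,\g]$. Together with the given action of $[\g,\g]$, it defines a linear map $X\mapsto\hat X$ on $\g$ satisfying (\ref{lift}).

If $S\subset\s_m$ is a finite-dimensional $\f$-stable subspace, then $SV$ is finite dimensional, and by (\ref{lift}) it is stable under $\hat X$ for $X\in\f$. The subspaces $SV$ exhaust $V$. Finally let $X,Y\in\f$ and $Z:=[X,Y]$. The operator $[\hat X,\hat Y]-\hat Z$ commutes with $\s_m$, so it is a scalar on $V$. It has trace zero on any nonzero subspace $SV$ containing the image of the traceless finite rank operator $\hat Z$. Hence it vanishes on $V$, and by duality on $V_*$.
\end{proof}

We write $V_m$ for the resulting $\g$-module $V$, and call the $V_m$ the \emph{standard representations} of $\g$. By (\ref{lift}), two extensions differ by scalar operators, so stabilizers of subspaces do not depend on the choice.

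\subsection{Generalized flags}

We use the terminology of \cite{DP2,D}. A \emph{pair} in a chain of subspaces consists of two members $F'\subsetneq F''$ with no member strictly between them. A chain $\F$ of subspaces of $M$ is a \emph{generalized flag in $M$} if each member belongs to a pair, and each nonzero $v\in M$ lies in $F''\setminus F'$ for some pair. Any chain $\Ch$ containing $0$ and $M$ determines a generalized flag in $M$, whose pairs are
\begin{equation}\label{pairs}
F'_v:=\bigcup_{v\notin C\in\Ch}C\ \subset\ F''_v:=\bigcap_{v\in C\in\Ch}C\qquad(0\ne v\in M).
\end{equation}

A generalized flag in $V$ is \emph{maximal closed} if, for each pair, $F''$ is closed and either $\overline{F'}=F''$, or $F'$ is closed and $\dim F''/F'=1$. When $V$ carries a form, a \emph{maximal closed isotropic} generalized flag is a generalized flag in a maximal isotropic subspace of $V$ which satisfies the same condition. In the orthogonal case two such flags are \emph{twins} if they have last pairs $L\subset M_1$ and $L\subset M_2$ and agree otherwise, where $L$ is closed, $\dim L^\perp/L=2$, and $M_1/L$ and $M_2/L$ are the two isotropic lines of $L^\perp/L$. The word ``isotropic'' in parentheses applies to $\so_\infty$ and $\sp_\infty$ only.

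\begin{thm}\cite[Theorems 4.3, 4.10, 4.16]{D}\label{simplecase}
The Borel subalgebras of $\sl_\infty$, $\so_\infty$, and $\sp_\infty$ are precisely the stabilizers of maximal closed (isotropic) generalized flags in $V$. Two distinct such flags have the same stabilizer if and only if the Lie algebra is $\so_\infty$ and the flags are twins.
\end{thm}

\section{Subspaces stable under a locally solvable subalgebra}\label{stable}

Let $\l$ be a locally solvable Lie algebra, and let $W$ and $W_*$ be $\l$-modules with an invariant nondegenerate pairing. We call $W$ \emph{tame} if:
\begin{enumerate}
\item for each finite-dimensional subalgebra $\f\subset\l$, every finite subset of $W$ lies in a finite-dimensional $\f$-submodule;
\item every element of $[\l,\l]$ acts on $W$ with finite rank.
\end{enumerate}
If $F'\subset F''$ are closed submodules of a tame module, then $F''/F'$, paired with $(F')^\perp/(F'')^\perp$, is again tame. The preimage in $F''$ of a closed subspace of $F''/F'$ is closed in $W$.

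Let $\A\subset\End W$ be the unital associative algebra generated by the action of $\l$. Every element of $\A$ has an adjoint on $W_*$.

\subsection{Closed subspaces}

\begin{prop}\label{lie}
If $W\neq0$ is tame and its only closed submodules are $0$ and $W$, then $\dim W=1$.
\end{prop}

The proof uses a minimal rank argument, which is a classical device in the triangularization of operators.

\begin{lemma}\label{sandwich}
If $W$ is tame and $[\l,\l]$ acts nontrivially, then there is a nonzero $z\in\A$ with $z\A z=0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{sandwich}.]
Let $I$ be the two-sided ideal of $\A$ generated by the action of $[\l,\l]$. Each $z\in I$ has finite rank. It is a sum of products of elements of some finite-dimensional solvable subalgebra $\f$, with a factor from $[\f,\f]$ in every product. Lie's theorem, applied to a finite-dimensional $\f$-submodule containing $zW$, shows that $z$ is nilpotent.

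Choose $0\ne z\in I$ of minimal rank, and let $a\in\A$. The operator $za$ is nilpotent and preserves $zW$, so $zazW\subsetneq zW$. By minimality $zaz=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lie}.]
Suppose $[\l,\l]$ acts nontrivially, and take $z$ as in Lemma \ref{sandwich}. The nonzero submodule $\A zW$ lies in the proper closed subspace $\ker z$. Its closure is then a nonzero proper closed submodule, which is a contradiction.

Hence $\l$ acts by commuting operators. By tameness, each $X\in\l$ has an eigenvalue $\lambda$ on $W$. The eigenspace $\ker(X-\lambda)$ is a nonzero closed submodule, so $X$ acts by the scalar $\lambda$. Every line in $W$ is therefore a closed submodule, and $\dim W=1$.
\end{proof}

\subsection{Isotropic subspaces}

\begin{prop}\label{isotropic}
Suppose $W=W_*$ is tame and the pairing is symmetric or antisymmetric. If $W$ has no nonzero isotropic submodule, then it has no nonzero isotropic subspace.
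\end{prop}

\begin{proof}
The algebra $\A$ is stable under the adjoint $a\mapsto a^*$, since $X^*=-X$ for $X\in\l$. Suppose $[\l,\l]$ acts nontrivially, and take $z$ as in Lemma \ref{sandwich}. If $z^*\A z=0$, put $w:=z$. Otherwise choose $a\in\A$ with $w:=z^*az\neq0$; then $w^*\A w\subset z^*a^*(z\A z)=0$. In both cases $w\neq0$ and $w^*\A w=0$. So $\A wW$ is a nonzero isotropic submodule, which is a contradiction.

Hence $\l$ acts by commuting operators. Let $X\in\l$. An eigenspace of $X$ with nonzero eigenvalue would be an isotropic submodule, so $X$ is locally nilpotent on $W$. If $X$ acted nontrivially, then $\ker X\cap XW$ would be a nonzero isotropic submodule. Thus $\l$ acts by zero, and every subspace is a submodule.
\end{proof}

\subsection{Generalized flags in the standard representations}

\begin{thm}\label{flags}
Any locally solvable subalgebra $\l$ of an admissible Lie algebra stabilizes a maximal closed (isotropic) generalized flag in each standard representation.
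\end{thm}

\begin{proof}
Let $V=V_m$. It is a tame $\l$-module by Lemma \ref{standard}, since $[\l,\l]$ acts through $\s_m$. If $\s_m\cong\sl_\infty$, put $M:=V$. Otherwise let $M$ be maximal among the isotropic $\l$-submodules of $V$. Then $M$ is closed, because $\overline M$ is also an isotropic submodule. The tame module $M^\perp/M$ carries a nondegenerate form and has no nonzero isotropic submodule. By Proposition \ref{isotropic}, $M$ is a maximal isotropic subspace.

Let $\Ch$ be a maximal chain of closed $\l$-submodules of $M$, and let $\F$ be the generalized flag in $M$ given by (\ref{pairs}). It is $\l$-stable, and each $F''_v$ is closed. Every member of $\Ch$ is contained in $F'_v$ or contains $F''_v$. So a closed submodule $G$ with $F'_v\subset G\subset F''_v$ belongs to $\Ch$, and it equals $F''_v$ or $F'_v$ according to whether it contains $v$. In particular, either $\overline{F'_v}=F''_v$ or $F'_v$ is closed. In the latter case Proposition \ref{lie} applies to $F''_v/F'_v$ and gives $\dim F''_v/F'_v=1$.
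\end{proof}

\section{Borel subalgebras}\label{borels}

\subsection{Borel subalgebras of root-reductive Lie algebras}

Let $\g$ be admissible, with $[\g,\g]=\bigoplus_m\s_m$. A \emph{flag datum} is a family $\xi=(\xi_m)$, where $\xi_m$ is a Borel subalgebra of $\s_m$ if $\s_m$ is finite dimensional, and $\xi_m$ is a maximal closed (isotropic) generalized flag in $V_m$ otherwise. Let $\St_\xi$ be the simultaneous stabilizer of the $\xi_m$ in $\g$, where $\g$ acts on the finite-dimensional $\s_m$ by the adjoint action. Two flag data $\xi$ and $\eta$ are \emph{equivalent} if, for each $m$, $\xi_m$ and $\eta_m$ are equal or are twins.

\begin{thm}\label{main}
Let $\g$ be a root-reductive Lie algebra, or more generally an admissible Lie algebra.
\begin{enumerate}
\item The map $\xi\mapsto\St_\xi$ induces a bijection from the equivalence classes of flag data onto the Borel subalgebras of $\g$.
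\item The map $\b\mapsto\b\cap[\g,\g]$ is a bijection from the Borel subalgebras of $\g$ onto the Borel subalgebras of $[\g,\g]$. Its inverse is $\b'\mapsto\n_\g(\b')$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\s:=[\g,\g]$ and $\b_\xi:=\St_\xi\cap\s=\bigoplus_m(\St_\xi\cap\s_m)$. A locally solvable subalgebra of $\s$ lies in the direct sum of its projections, so the Borel subalgebras of $\s$ are the direct sums of Borel subalgebras of the $\s_m$. By Theorem \ref{simplecase}, the map $\xi\mapsto\b_\xi$ induces a bijection from equivalence classes of flag data onto the Borel subalgebras of $\s$. Since $[\St_\xi,\St_\xi]\subset\b_\xi$, the subalgebra $\St_\xi$ is locally solvable.

Equivalent data have the same stabilizer in $\g$. Indeed, in the notation used to define twins, an element stabilizing $L$ acts on $L^\perp/L$ through $\so_2$, and so preserves both isotropic lines.

Every locally solvable subalgebra $\l\subset\g$ lies in some $\St_\xi$. For the infinite-dimensional $\s_m$ we obtain $\xi_m$ from Theorem \ref{flags}. For the finite-dimensional ones, the image of $\l$ in $\mathrm{Der}(\s_m)\cong\s_m$ is solvable, and we take for $\xi_m$ a Borel subalgebra containing it. In particular, every Borel subalgebra of $\g$ has the form $\St_\xi$.

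Conversely, given $\xi$, choose a Borel subalgebra $\St_\eta\supset\St_\xi$. Then $\b_\eta\supset\b_\xi$, so $\b_\eta=\b_\xi$. Hence $\eta$ and $\xi$ are equivalent, and $\St_\xi=\St_\eta$ is a Borel subalgebra. Since $\St_\xi$ determines $\b_\xi$, this proves (1) and the first assertion of (2).

For the last assertion we argue as in \cite[Proposition 4.17]{D}. If $X\in\s$ normalizes $\b_\xi$, then $\b_\xi+\C X$ is locally solvable, so $X\in\b_\xi$. Thus the commutator subalgebra of $\n_\g(\b_\xi)$ lies in $\b_\xi$, and $\n_\g(\b_\xi)$ is locally solvable. As it contains $\St_\xi$, the two are equal.
\end{proof}

\subsection{Ideals of finite codimension}

In finite codimension no structural hypothesis is needed.

\begin{thm}\label{finitecodim}
Let $\k$ be an ideal of a locally finite Lie algebra $\g$, and let $\b$ be a Borel subalgebra of $\g$. If $\b\cap\k$ has finite codimension in $\b$, in particular if $\dim\g/\k<\infty$, then $\b\cap\k$ is a Borel subalgebra of $\k$.
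\end{thm}

\begin{proof}
Put $\b_0:=\b\cap\k$, and write $\b=\a+\b_0$ with $\a$ a finite-dimensional subalgebra. For $y\in\k$ let $\q_y$ be the subalgebra generated by $\b_0$ and $y$. Suppose $\q_x$ is locally solvable for some $x\in\k\setminus\b_0$. Let $\f$ be the subalgebra generated by $\a$ and $x$, and put
$$W:=\f\cap\k,\qquad W_0:=\f\cap\b_0,\qquad Z:=\{y\in W:\q_y\text{ is locally solvable}\}.$$

The set $Z$ is Zariski closed. Indeed, $y\in Z$ if and only if $y$ and $\b_0\cap\f'$ generate a solvable subalgebra for every finite-dimensional subalgebra $\f'\supset\f$. For fixed $\f'$ this says that the derived algebra of order $\dim\f'$ of the generated subalgebra vanishes, which is a system of polynomial equations in $y$.

Moreover $Z$ is stable under scaling and under translation by $W_0$. It is also stable under the automorphisms $\exp(\ad a)$ of $\g$ for $a\in\a$, since they preserve $\b_0$ and $W$. So $Z$ defines a nonempty closed subvariety of $\mathbb P(W/W_0)$, stable under the connected solvable algebraic group obtained as the Zariski closure in $GL(W/W_0)$ of the group which these automorphisms generate. Borel's fixed point theorem yields $y\in Z\setminus W_0$ with $[\a,y]\subset\C y+\b_0$. Then $\a$ normalizes $\q_y$, and $\a+\q_y$ is a locally solvable subalgebra properly containing $\b$. This is a contradiction.
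\end{proof}

\section{Borel subalgebras of locally reductive Lie algebras}\label{locred}

This section shows that the list of summands allowed in Theorem \ref{main} cannot be enlarged by any simple locally semisimple Lie algebra.

\begin{thm}\label{counter}
Let $\s$ be an infinite-dimensional simple locally semisimple Lie algebra which is not isomorphic to $\sl_\infty$, $\so_\infty$, or $\sp_\infty$. Then there exist a locally reductive Lie algebra $\g$ with $[\g,\g]=\s$ and a Borel subalgebra $\b\subset\g$ such that $\b\cap\s$ is not a Borel subalgebra of $\s$.
\end{thm}

An example of such an $\s$ is the direct limit of the algebras $\sl_{2^n}$ along the maps $x\mapsto\diag(x,x)$. Until the end of Section \ref{proofsection} we fix $\s$ as in the theorem, together with an exhaustion $0\neq\e_1\subset\e_2\subset\cdots$ by finite-dimensional semisimple subalgebras.

\subsection{Large multiplicities}

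The hypothesis on $\s$ enters through the following proposition.

\begin{prop}\label{room}
Let $\k\subset\s$ be a finite-dimensional semisimple subalgebra, and let $0\neq x\in\k$. There exist a finite-dimensional irreducible representation $\rho:\k\to\End U$ with $\rho(x)\ne0$, a subalgebra $\m\subset\s$, and an identification $\m=\sl(U\otimes\C^5)$, such that $a-\rho(a)\otimes1$ centralizes $\m$ for all $a\in\k$.
\end{prop}

To each simple ideal of $\e_n$ attach its natural module if it is classical, and its adjoint module if it is exceptional. Regarded as $\e_n$-modules, these will be called the modules \emph{of level $n$}. There are finitely many of each level, and their sum is a faithful $\e_n$-module. We consider only levels with $\k\subset\e_n$.

\begin{lemma}\label{multiplicity}
The multiplicities, in the modules of all levels, of the irreducible $\k$-modules on which $x$ acts nontrivially are unbounded.
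\end{lemma}

\begin{proof}[Proof of Lemma \ref{multiplicity}.]
Write $\rk_V(y)$ for the rank of $y$ on $V$. As $\s$ is simple, any $y\in\s$ is a finite sum of iterated brackets $[y_1,[\dots,[y_r,x]\dots]]$, and each bracket at most doubles the rank. So for each finite-dimensional subalgebra $\q\subset\s$ there is a constant $C_\q$ such that
\begin{equation}\label{rank}
\dim\q V\le C_\q\rk_V(x)\qquad\text{for all $V$ of sufficiently high level}.
\end{equation}

We first show that $\rk_V(x)$ is unbounded. Suppose not, and choose $V^n$ of level $n$ on which $x$ acts nontrivially. For fixed $i$, the dimension of $\e_iV^n$ is bounded as $n\to\infty$, by (\ref{rank}). A semisimple Lie algebra has finitely many modules of a given dimension, up to isomorphism. After passing to a diagonal subsequence, we may thus assume that for each $i$ the module $\e_iV^n$ is isomorphic to a fixed $\e_i$-module $W_i$ for all large $n$. Then $W_{i+1}$ is, as an $\e_i$-module, the sum of $W_i$ and a trivial module. The direct limit of the $W_i$ is a nontrivial, hence faithful, representation of $\s$ by operators of finite rank. This contradicts Theorem \ref{baranov}.

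Now suppose that the multiplicities in question are bounded by $\mu$. Let $d:=\dim\k$. Let $h(V)$ be the largest coordinate, with respect to the fundamental weights, of the highest weight of an irreducible $\k$-submodule of $V$. There are at most $(h(V)+1)^{\mathrm{rank}\,\k}$ possible highest weights, and each factor in Weyl's dimension formula is at most $h(V)+1$. Therefore
\begin{equation}\label{upper}
\rk_V(x)\le\mu\,(h(V)+1)^d.
\end{equation}
In particular $h(V)$ is unbounded.

Since $\dim V$ is unbounded, $\s$ has a finite-dimensional simple subalgebra $\p$ of rank greater than $d$. For large $n$, the ideal $\q$ of $\e_n$ generated by $\p$ contains $\k$. Fix such an $n$. Then $\p$ embeds in every simple ideal of $\q$, so all these ideals have rank greater than $d$. For $V$ of level at least $n$, define $h'(V)$ like $h(V)$, with $\q$ in place of $\k$. Choose a Cartan subalgebra of $\q$ containing one of $\k$. The weights of $V$ lie in the convex hull of the Weyl group orbits of its highest weights, so $h(V)\le Ch'(V)$ for a constant $C$ independent of $V$.

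Each simple coroot of $\q$ occurs in at least $d+1$ positive coroots, namely the sums along the paths of the Dynkin diagram which start at it. Weyl's formula therefore gives $\dim\q V\ge c\,h'(V)^{d+1}$, with $c>0$ independent of $V$. With (\ref{rank}) and (\ref{upper}) we obtain
$$c\,\bigl(h(V)/C\bigr)^{d+1}\le C_\q\,\mu\,(h(V)+1)^d$$
for all $V$ of high level. This is impossible, since $h(V)$ is unbounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{room}.]
By Lemma \ref{multiplicity}, some irreducible $(\rho,U)$ with $\rho(x)\ne0$ has multiplicity greater than $248$ in a module $V$ of some level $n$. Then $V$ is the natural module of a classical simple ideal of $\e_n$. Choose a $\k$-submodule $P\cong U\otimes\C^5$ of $V$, isotropic if the ideal is orthogonal or symplectic. This is possible because, by Schur's lemma, the form on a submodule $U\otimes\C^{10}$ is either zero or the product of a form on $U$ with a symmetric or antisymmetric form on $\C^{10}$.

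The stabilizer of $P$ in $\e_n$ contains $\k$, and its image in $\gl(P)$ contains $\sl(P)$. By the Levi--Malcev theorem, $\k$ lies in a Levi factor of this stabilizer. That Levi factor maps onto $\sl(P)$, so it is the direct sum of the kernel and an ideal $\m\cong\sl(P)$. The component of $a\in\k$ in $\m$ is $\rho(a)\otimes1$.
\end{proof}

In the situation of Proposition \ref{room}, for $a\in\k$ and $w\otimes B\in\m$ one has
\begin{equation}\label{bracket}
[a,w\otimes B]=[\rho(a),w]\otimes B.
\end{equation}
In particular $\k$ commutes with $1\otimes\sl_5$. The Lie algebra $\k+\m$ acts on $U\otimes\C^5$ through its projection onto the ideal $\m$, and $a\in\k$ acts as $\rho(a)\otimes1$.

\subsection{A construction}

We adjoin to $\s$ a sequence of commuting derivations. Each derivation will exclude some elements of $\s$ from the Borel subalgebra, while the elements which are never excluded will remain compatible with every Borel subalgebra of $\e_1$.

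Let $e_{pq}$ be the matrix units of size $5$, and set
\begin{gather*}
E:=e_{21}+e_{43},\qquad F:=e_{12}+e_{34},\qquad H:=\diag(-1,1,-1,1,0),\\
N:=e_{32},\qquad D:=e_{13}+e_{31}+e_{24}+e_{42},\qquad\Lambda:=\diag(-3,-1,1,3,0).
\end{gather*}
Then $(E,H,F)$ is an $\sl_2$-triple, $D$ is semisimple, $E^2=N^2=0$, and
\begin{equation}\label{relations}
\begin{gathered}{}
[D,E]=[D,H]=[\Lambda-H,E]=0,\qquad[H,N]=-2N,\qquad[\Lambda,N]=2N,\\
\tr(ED)=0,\qquad\tr(NED)=1.
\end{gathered}
\end{equation}
The last two equations follow from $ED=e_{23}+e_{41}$. The centralizer of $E$ contains $e_{25},e_{45},e_{51},e_{53}$, whose brackets with $F$ are $e_{15},e_{35},-e_{52},-e_{54}$. Hence $F$ and the centralizer of $E$ in $\sl_5$ generate $\sl_5$.

For each $i\ge1$ we construct:
\begin{itemize}
\item a finite-dimensional semisimple subalgebra $\k_i\subset\s$ containing $\e_i$;
\item a solvable subalgebra $\j_i\subset\k_i$, whose centralizer $\c_i$ in $\k_i$ is nonzero;
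\item commuting semisimple elements $t_{i,1},\dots,t_{i,i-1}\in\k_i$ which normalize $\j_i$.
\end{itemize}
Both $\k_i$ and $\j_i$ will increase with $i$. Start with $\k_1:=\e_1$ and $\j_1:=0$. The passage from $i$ to $i+1$ involves an element $c_i\in\c_i$ and a representation $\rho_i$ of $\k_i$, which are chosen as follows.

For $n\le i$ let
$$Y_{n,i}:=\{y\in\k_n:\rho_r([c_r,y])=0\text{ for all }n\le r<i\}.$$
Let $n(i)$ be the least $n\le i$ with $[\c_i,Y_{n,i}]\ne0$. It exists because $Y_{i,i}=\k_i$ has trivial center. The space $\c_i$ is stable under the operators $\ad t_{i,r}$, so it is spanned by their common eigenvectors. Choose such an eigenvector $c_i$, say with $[t_{i,r},c_i]=\gamma_{i,r}c_i$, and an element $y\in Y_{n(i),i}$, such that $[c_i,y]\ne0$. Apply Proposition \ref{room} to $\k_i$ and $x=[c_i,y]$, obtaining $\rho_i$, $U_i$, and $\m_i=\sl(U_i\otimes\C^5)$. Note that
\begin{equation}\label{drop}
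Y_{n(i),i+1}\subsetneq Y_{n(i),i}.
\end{equation}

Let $\k_{i+1}$ be a member of the exhaustion containing $\k_i$, $\m_i$, and $\e_{i+1}$. Let
$$u_i:=\exp\ad(\rho_i(c_i)\otimes N).$$
This is an automorphism of $\s$ preserving $\k_{i+1}$. By (\ref{bracket}),
\begin{equation}\label{twist}
u_i^{-1}(y)=y-\rho_i([c_i,y])\otimes N\qquad\text{for }y\in\k_i.
\end{equation}
In particular $u_i$ fixes $\j_i$ pointwise. Define
\begin{gather*}
\tilde\j_i:=\j_i+\End(U_i)\otimes E,\qquad\j_{i+1}:=u_i(\tilde\j_i),\\
t_{i+1,r}:=t_{i,r}+\tfrac12\gamma_{i,r}\,(1\otimes H)\quad(r<i),\qquad t_{i+1,i}:=u_i(1\otimes D).
\end{gather*}

We check the required properties. The space $\End(U_i)\otimes E$ is an abelian ideal of $\tilde\j_i$, so $\j_{i+1}$ is solvable. It contains $\j_i$, and it is centralized by $u_i(1\otimes E)\ne0$. The elements $t_{i+1,r}$ for $r<i$, together with $1\otimes D$, are commuting semisimple elements which normalize $\tilde\j_i$, by (\ref{relations}) and (\ref{bracket}). For $r<i$ we also have
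$$[t_{i+1,r},\rho_i(c_i)\otimes N]=(\gamma_{i,r}-\gamma_{i,r})\,\rho_i(c_i)\otimes N=0,$$
so $u_i$ fixes $t_{i+1,r}$. Applying $u_i$, we find that $t_{i+1,1},\dots,t_{i+1,i}$ are commuting semisimple elements normalizing $\j_{i+1}$. This completes the recursion.

Since $t_{i+1,r}-t_{i,r}$ centralizes $\k_i$, there is for each $r$ a derivation of $\s$ which agrees with $\ad t_{i,r}$ on $\k_i$ for all $i>r$. These derivations commute. Let $\a$ be the abelian Lie algebra with basis $\tau_1,\tau_2,\dots$, let $\tau_r$ act on $\s$ by the $r$th derivation, and put
$$\g:=\s\rtimes\a,\qquad\l:=\bigcup_i\bigl(\j_i+\Span\{\tau_r:r<i\}\bigr).$$
Then $[\g,\g]=\s$, and $\l$ is a locally solvable subalgebra of $\g$.

The subalgebra $\g_i:=\k_i+\Span\{\tau_r:r<i\}$ is reductive, with center spanned by the elements $\tau_r-t_{i,r}$. Such an element differs from the central element $\tau_r-t_{i+1,r}$ of $\g_{i+1}$ by a multiple of $1\otimes H\in\m_i$, so it acts semisimply on $\g_{i+1}$. Hence $\g=\bigcup_i\g_i$ is locally reductive.

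\subsection{Borel subalgebras containing $\l$}\label{proofsection}

\begin{lemma}\label{exclude}
Let $\b\subset\g$ be a locally solvable subalgebra containing $\l$. For each $n$, the subalgebra $\b\cap\k_n$ centralizes $\c_i$ for all sufficiently large $i$.
\end{lemma}

\begin{proof}
We first show that $\rho_i([c_i,y])=0$ for every $i$ and every $y\in\b\cap\k_i$. Let $w\in\End U_i$. The solvable Lie algebra $\b\cap\g_{i+1}$ contains $y$, $u_i(w\otimes E)$, and $\tau_i$. Project onto $\k_{i+1}$ along the center of $\g_{i+1}$, and apply $u_i^{-1}$. It follows that $u_i^{-1}(y)$, $w\otimes E$, and $1\otimes D$ generate a solvable subalgebra of $\k_i+\m_i$. By Lie's theorem they are simultaneously triangular on $U_i\otimes\C^5$. The nilpotent operator $w\otimes E$ is then strictly triangular, so the product of the three has trace zero. By (\ref{twist}) and (\ref{relations}), this says
$$0=\tr\Bigl(\bigl(\rho_i(y)\otimes1-\rho_i([c_i,y])\otimes N\bigr)(w\otimes ED)\Bigr)=-\tr\bigl(\rho_i([c_i,y])\,w\bigr).$$
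As $w$ is arbitrary, $\rho_i([c_i,y])=0$.

Consequently $\b\cap\k_n\subset Y_{n,i}$ for all $i\ge n$. The finite-dimensional spaces $Y_{n,i}$ decrease with $i$, so by (\ref{drop}) the sequence $n(i)$ takes each value only finitely often. For large $i$ we therefore have $n(i)>n$, and so $[\c_i,Y_{n,i}]=0$.
\end{proof}

\begin{lemma}\label{compatible}
Let $\b_1$ be any Borel subalgebra of $\k_1$. If $\f\subset\s$ is a finite-dimensional solvable subalgebra which centralizes $\c_i$ for some $i$, then $\f$ and $\b_1$ generate a solvable subalgebra.
\end{lemma}

\begin{proof}
We use induction on $i$. For $i=1$ we have $\c_1=\k_1$, so $\f$ commutes with $\b_1$.

Assume the statement for $i$, and let $\f$ centralize $\c_{i+1}$. All tensors below lie in $\m_i$. Let $\tilde\c$ be the centralizer of $\tilde\j_i$ in $\k_{i+1}$, and let $K$ be the centralizer of $\tilde\c$ in $\s$. Then $\c_{i+1}=u_i(\tilde\c)$, so $\f\subset u_i(K)$. Observe that $\tilde\c$ contains $1\otimes B$ for every $B\in\sl_5$ commuting with $E$.

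The element $1\otimes H$ normalizes $\tilde\j_i$, hence also $\tilde\c$ and $K$. Moreover $1\otimes E$ centralizes $K$, and $\s$ is a union of finite-dimensional modules over the $\sl_2$-triple $(1\otimes E,1\otimes H,1\otimes F)$. Therefore $K=\bigoplus_{p\ge0}K_p$, where $\ad(1\otimes H)$ has eigenvalue $p$ on $K_p$, and $1\otimes F$ centralizes $K_0$.

We claim that $K_0$ centralizes $\c_i$. Let $Z$ be the centralizer of $K_0$ in $\s$. It is a subalgebra containing $\tilde\c$ and $1\otimes F$, so it contains $1\otimes\sl_5$. Let $a\in\c_i$. The elements $\rho_i(a)\otimes e_{55}$ and $a-\rho_i(a)\otimes1$ commute both with $\j_i$ and with $\End(U_i)\otimes E$. So they lie in $\tilde\c\subset Z$. For $p\le4$, the subalgebra $Z$ then contains
$$\bigl[1\otimes e_{5p},[1\otimes e_{p5},\rho_i(a)\otimes e_{55}]\bigr]=\rho_i(a)\otimes(e_{55}-e_{pp}).$$
Hence $Z$ contains $\rho_i(a)\otimes1$, and therefore $a$. This proves the claim.

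Now grade $\s=\bigoplus_p\s^p$ by the eigenvalues of $\ad(1\otimes\Lambda)$, which are integers. Let $\pi:\s^{\ge0}\to\s^0$ be the projection. It is a Lie algebra homomorphism with locally nilpotent kernel. Since $1\otimes(\Lambda-H)\in\tilde\c$, we have $K_p\subset\s^p$. Since $\rho_i(c_i)\otimes N\in\s^2$, the automorphism $u_i$ preserves $\s^{\ge0}$, and $\pi\circ u_i=\pi$. It follows that $\f\subset\s^{\ge0}$ and $\pi(\f)\subset K_0$. Also $\b_1\subset\k_i\subset\s^0$.

By the claim and the induction hypothesis, $\pi(\f)$ and $\b_1=\pi(\b_1)$ generate a solvable subalgebra. Thus the finite-dimensional subalgebra generated by $\f$ and $\b_1$ has solvable image under $\pi$, with nilpotent kernel. It is therefore solvable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}.]
Let $\b$ be any Borel subalgebra of $\g$ containing $\l$, and let $\b_1$ be any Borel subalgebra of $\k_1$. By Lemmas \ref{exclude} and \ref{compatible}, $\b\cap\k_n$ and $\b_1$ generate a solvable subalgebra for every $n$. So $\b\cap\s$ and $\b_1$ generate a locally solvable subalgebra of $\s$. If $\b\cap\s$ were a Borel subalgebra of $\s$, it would contain every Borel subalgebra of $\k_1$, and hence the nonzero semisimple Lie algebra $\k_1$ itself. This is impossible.
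\end{proof}

\subsection{General case}

The positive and negative results combine into a characterization.

\begin{thm}\label{dichotomy}
Let $\s$ be a finite or countable direct sum of simple locally semisimple Lie algebras. The following are equivalent.
\begin{enumerate}
\item The Lie algebra $\s$ is root-reductive.
\item For every locally finite Lie algebra $\g$ with $[\g,\g]=\s$, intersection with $\s$ is a bijection from the Borel subalgebras of $\g$ onto those of $\s$.
\item For every locally reductive Lie algebra $\g$ with $[\g,\g]=\s$, every Borel subalgebra of $\g$ meets $\s$ in a Borel subalgebra of $\s$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\s=[\s,\s]$, Theorems \ref{structure} and \ref{main} show that (1) implies (2). Clearly (2) implies (3). Suppose (1) fails. A countable direct sum of finite-dimensional simple Lie algebras and copies of $\sl_\infty$, $\so_\infty$, and $\sp_\infty$ is root-reductive. So $\s=\s'\oplus\s''$, where $\s'$ satisfies the hypothesis of Theorem \ref{counter} and $\s''$ is locally semisimple or zero. Take $\b'\subset\g'$ as provided by that theorem for $\s'$, and any Borel subalgebra $\b''\subset\s''$. Then $\b'\oplus\b''$ is a Borel subalgebra of the locally reductive Lie algebra $\g'\oplus\s''$ which violates (3).
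\end{proof}

By Theorem \ref{finitecodim}, the infinitely many derivations used in the proof of Theorem \ref{counter} cannot be replaced by finitely many. The results above do not decide the question for an individual locally reductive Lie algebra whose commutator subalgebra has infinite codimension and is not root-reductive. Nor do they give an analogue of Theorem \ref{dichotomy} for locally semisimple Lie algebras which are not direct sums of simple ideals.

\end{document}
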